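\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title[The generalised Cameron conjecture]{A short proof of the generalised form of Cameron's base size conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group and let $H_1,\dots,H_6$ be non-standard maximal subgroups of $G$. Anagnostopoulou-Merkouri has shown that the $H_i$ have conjugates with trivial intersection, unless $G={\rm M}_{24}$ and every $H_i$ is isomorphic to ${\rm M}_{23}$. When the $H_i$ are conjugate to one another, this is Cameron's base size conjecture.

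We give a short proof for the groups of Lie type, the other groups being covered by earlier work. An averaging inequality lets us examine one subgroup at a time. Fixed point ratio estimates that were already in print, together with some counting, then settle every group except $E_6(2)$, which we handle using its $27$-dimensional module. No new computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\leqs{\rm Sym}(\Omega)$ be a finite transitive group with point stabiliser $H$. A set of points is a \emph{base} if only the identity fixes all of them. The least size of a base, written $b(G,H)$, is also the least number of conjugates of $H$ with trivial intersection. This number is unbounded for almost simple primitive groups, but only because of the following families of actions.

\begin{deff}
Let $G$ be almost simple with socle $G_0$. A core-free maximal subgroup $H$ of $G$ is \emph{standard} if, for some identification of $G_0$ with an alternating or classical group, either
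\begin{enumerate}
\item[(i)] $G_0=A_n$ and $H$ is intransitive or imprimitive on $\{1,\dots,n\}$; or
\item[(ii)] $G_0$ is classical and $H$ is a \emph{subspace subgroup}: it is parabolic, or lies in Aschbacher's collection $\mathscr{C}_1$, or has type ${\rm O}^{\pm}_n(q)$ with $G_0={\rm Sp}_n(q)$ and $q$ even.
\end{enumerate}
The other core-free maximal subgroups are \emph{non-standard}.
\end{deff}

Liebeck and Shalev \cite{LSh} proved that $b(G,H)$ is bounded when $H$ is non-standard. The best possible bound was predicted by Cameron \cite[p.~122]{Cam} and established in \cite{B07,BGS,BLS,BOW}.

\begin{theorem}\label{t:cameron}
If $H$ is a non-standard subgroup of an almost simple group $G$, then $b(G,H)\leqs 6$, except that $b({\rm M}_{24},{\rm M}_{23})=7$.
\end{theorem}

Anagnostopoulou-Merkouri and Burness \cite{AB} call a tuple $(H_1,\dots,H_k)$ of core-free subgroups \emph{regular} if $\bigcap_iH_i^{g_i}=1$ for some $g_i\in G$, or equivalently if $G$ has a regular orbit on $G/H_1\times\dots\times G/H_k$. Let $R_{\rm ns}(G)$ be the least $k$ for which every $k$-tuple of non-standard subgroups is regular. They conjectured that Theorem \ref{t:cameron} extends to such tuples, and proved this for alternating and sporadic socles. Anagnostopoulou-Merkouri \cite{A} then dealt with the groups of Lie type and obtained the following theorem, which we reprove here.

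\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple group. Every $6$-tuple of non-standard subgroups of $G$ is regular, unless $G={\rm M}_{24}$ and all six subgroups are isomorphic to ${\rm M}_{23}$. Moreover $R_{\rm ns}(G)\leqs 7$, and equality holds precisely when $G={\rm M}_{24}$.
\end{theorem}

Both proofs use the probabilistic method of \cite{LSh}. In \cite{A}, the main strategy is to bound the fixed point ratio of each element in all the non-standard actions at once. This calls for new estimates for classical groups of small dimension, tables of worst cases for exceptional groups, a fresh computation of parabolic permutation characters, and machine searches in many small groups.

We avoid all of this by using the inequality $a_1\cdots a_6\leqs\frac16(a_1^6+\dots+a_6^6)$. It shows that a $6$-tuple is regular as soon as each component $H$ satisfies
\[
\mu(G,H):=\sum_{X}\fpr(X,G/H)^6<1,
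\]
where $X$ runs over the subgroups of $G$ of prime order and $\fpr(X,G/H)$ is the proportion of points of $G/H$ fixed by $X$. This averaging device is due to Burness and Wang \cite[Section 2.2]{BW}, who apply it to the subgroups in Aschbacher's collection $\mathscr{S}$. Our contribution is to derive the whole of Theorem \ref{t:main} from it.

Theorem \ref{t:cameron} does not imply that $\mu(G,H)<1$, and this inequality is false for two classes of subgroups of $E_6(2)$. For the other actions of groups of type $F_4$, $E_6^{\e}$, $E_7$ and $E_8$ it was obtained by Burness, Liebeck and Shalev \cite{BLS} in their proof of Theorem \ref{t:cameron}, and we quote it. For all the remaining groups of Lie type we deduce it from general published bounds. We treat $E_6(2)$ by hand, replacing the random search in \cite{A} by a construction with octonions.

Some of the results we quote were themselves proved with the help of a computer, but none of them depends on \cite{A}. That paper also contains two supplements to Theorem \ref{t:main} which we do not address: the sharper bound $R_{\rm ns}(G)\leqs5$ for classical groups, and an asymptotic statement. Part of our saving for classical groups comes from not seeking the sharper bound.

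\medskip
\noindent\textbf{Organisation.} Section \ref{s:prel} contains two counting lemmas. Classical groups occupy Sections \ref{s:clprel} and \ref{s:cl}, and exceptional groups occupy Sections \ref{s:exprel} and \ref{s:ex}.

\medskip
\noindent\textbf{Notation.} Groups of Lie type are defined over $\mathbb{F}_q$, where $q=p^f$ with $p$ prime. We put ${\rm L}_n^+(q)={\rm L}_n(q)$, ${\rm L}_n^-(q)={\rm U}_n(q)$ and $H_0=H\cap G_0$. The number of subgroups of prime order in a group $K$ is $\delta(K)$. Square brackets denote block-diagonal matrices, with exponents for multiplicities, and $J_i$ is a unipotent Jordan block of size $i$.

\section{Preliminaries}\label{s:prel}

Let $G$ be a finite group and let $\mathcal{X}$ be its set of subgroups of prime order. The first lemma combines the union bound of \cite{LSh} and \cite[Lemma 2.1]{AB} with the observation from \cite{BW}.

\begin{lem}\label{l:mean}
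A tuple $(H_1,\dots,H_6)$ of core-free subgroups of $G$ is regular if
\begin{equation}\label{e:union}
\sum_{X\in\mathcal{X}}\prod_{i=1}^6\fpr(X,G/H_i)<1.
\end{equation}
In particular, it is regular if $\mu(G,H_i)<1$ for each $i$.
\end{lem}

\begin{proof}
The sum is the expected number of members of $\mathcal{X}$ fixing a random point of $\prod_iG/H_i$. If it is less than $1$, then some point has trivial stabiliser. By the inequality of arithmetic and geometric means, the sum is at most $\frac16\sum_i\mu(G,H_i)$.
\end{proof}

Fix a subgroup $H$, and write $\fix(x)$ for the number of fixed points of $x$ on $G/H$. The \emph{contribution} of a set $\mathcal{Y}\subseteq\mathcal{X}$ is $\sum_{X\in\mathcal{Y}}\fpr(X,G/H)^6$.

\begin{lem}\label{l:count}
Let $\mathcal{Y}\subseteq\mathcal{X}$ be closed under conjugation, and let $\rho$ be the rank of $G$ on $G/H$.
\begin{enumerate}
\item[(i)] If $\fpr(X,G/H)\leqs 1/m$ for all $X\in\mathcal{Y}$, then $\mathcal{Y}$ contributes at most
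\[
m^{-5}\,|\{X\in\mathcal{Y}:X\leqs H\}|\leqs\delta(H)/m^5.
\]
\item[(ii)] We have $\fix(x)^2\leqs\rho\,|C_G(x)|$ for all $x\in G$.
\item[(iii)] If each member of $\mathcal{Y}$ has order at least $r$ and fixes at most $c$ points, then $\mathcal{Y}$ contributes at most $\rho|G|c^4/((r-1)|G:H|^6)$.
\end{enumerate}
\end{lem}

\begin{proof}
Double counting gives $\sum_{X\in\mathcal{Y}}\fpr(X,G/H)=|\{X\in\mathcal{Y}:X\leqs H\}|$, and (i) follows. Parts (ii) and (iii) follow from the identity $\sum_{x\in G}\fix(x)^2=\rho|G|$, since each $X\in\mathcal{X}$ has $|X|-1$ generators.
\end{proof}

If $G$ is almost simple and $H$ is a core-free maximal subgroup, then $G_0$ is transitive on $G/H$. The same double count then gives
\begin{equation}\label{e:fpr}
\fpr(x,G/H)=|x^{G_0}\cap H|/|x^{G_0}|\qquad(x\in G).
\end{equation}

\section{Classical group preliminaries}\label{s:clprel}

In this section and the next, $G_0$ is a classical group that is not isomorphic to an alternating group, and $H$ is a non-standard subgroup of $G$. We will prove the following.

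\begin{thm}\label{t:cl}
With these hypotheses, $\mu(G,H)<1$.
\end{thm}

\subsection{Subgroup structure}\label{ss:sub}
Exceptional isomorphisms and graph automorphisms make the following subgroups standard (the same convention is used in \cite[Table 3]{A}):
\begin{itemize}
\item in ${\rm L}_2(q)$, type ${\rm GL}_2(q^{1/2})$, and the torus normalisers when $q$ is even;
\item in ${\rm L}_4^{\e}(q)$, type ${\rm Sp}_4(q)$;
\item in ${\rm PSp}_4(q)$, types ${\rm Sp}_2(q)\wr S_2$ and ${\rm Sp}_2(q^2)$;
\item in ${\rm P\Omega}_8^+(q)$, type ${\rm GL}_4^{\pm}(q)$ and the irreducible subgroups of type $\Omega_7(q)$ or ${\rm Sp}_6(q)$.
\end{itemize}
If $G_0={\rm U}_4(2)\cong{\rm PSp}_4(3)$, then each core-free maximal subgroup has type ${\rm Sp}_4(2)$ or is parabolic in one of the two characteristics \cite{Atlas}, so there is nothing to prove. Let $n$ be the dimension of the natural module, where we take $n\geqs7$ for orthogonal groups. We may assume that either $n\geqs5$, or $G_0$ is one of
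\[
{\rm L}_2(q)\ (q\geqs7),\qquad {\rm L}_3^{\e}(q)\ (q\geqs3),\qquad {\rm L}_4^{\e}(q)\ (q\geqs3),\qquad {\rm PSp}_4(q)\ (q\geqs4).
\]

\subsection{Fixed point ratios and conjugacy classes}
We quote the following bounds.

\begin{thm}\label{t:known}
Let $x\in G$ have prime order.
\begin{enumerate}
\item[(i)] {\rm (\cite[Theorem 1]{BGur})} $\fpr(x,G/H)\leqs1/(|x|+1)\leqs1/3$.
\item[(ii)] {\rm (\cite[Theorem 1]{LSax})} If $n=3$, then $\fpr(x,G/H)\leqs4/(3q)$.
\item[(iii)] {\rm (\cite[Part I, Theorem 1]{Bfpr})} $\fpr(x,G/H)<|x^G|^{-\theta}$, where $\theta=\frac12-\frac1n-\iota$, and $\iota=0$ outside the cases in \cite[Part I, Table 1]{Bfpr}.
\item[(iv)] {\rm (\cite[Proposition 2.2]{B07})} If $n\geqs6$, then $\sum_C|C|^{-1/3}<1$, where $C$ runs over the $G$-classes of elements of prime order.
\end{enumerate}
\end{thm}

After the exclusions in Section \ref{ss:sub}, the cases with $\iota>0$ are as follows.
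\begin{itemize}
\item Type ${\rm Sp}_n(q)$ in ${\rm L}_n^{\e}(q)$ with $n\geqs6$. Here $\iota=1/n$.
\item Types ${\rm Sp}_{n/2}(q)\wr S_2$ and ${\rm Sp}_{n/2}(q^2)$ in ${\rm PSp}_n(q)$ with $n\geqs8$. Here $\iota\leqs1/n$.
\item Type ${\rm GL}^{\pm}_{n/2}(q)$ in an orthogonal group with $n\geqs10$. Here $\iota=1/(n-2)$.
\item Type ${\rm L}_3(4)$ in ${\rm U}_4(3)$. Here $\iota=0.011$.
\item A few further cases with $6\leqs n\leqs10$, all of which have $\theta>0.24$.
\end{itemize}
We take the conjugacy classes of elements of prime order, and their centraliser orders, from \cite[Chapter 3 and Appendix B]{BG}.

\section{Proof of Theorem \ref{t:cl}}\label{s:cl}

\begin{prop}\label{p:large}
Theorem \ref{t:cl} holds when $n\geqs6$.
\end{prop}

\begin{proof}
If $\theta\geqs2/9$, then $\mu(G,H)\leqs\sum_C|C|^{1-6\theta}<1$ by Theorem \ref{t:known}(iii),(iv). By the list above, this leaves only the case where $G_0={\rm L}_6^{\e}(q)$ and $H$ has type ${\rm Sp}_6(q)$.

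Here $H$ centralises a graph automorphism $\gamma$ of symplectic type. The centraliser of $\gamma$ in $\Aut(G_0)$ contains $S={\rm PGSp}_6(q)$ as a normal subgroup of index $2f$, so $|H|<2fq^{21}$. There are $q^6-1$ transvections in $H$, whence a transvection has fixed point ratio $(q-\e)/(q^5-\e)<2q^{-4}$. For any other $x\in H$ of prime order $r$, the set $x^{G_0}\cap H$ is controlled as follows.
\begin{itemize}
\item If $x\in S$, then it consists of elements of $S$ with the same Jordan form as $x$ over $\overline{\mathbb{F}}_q$, up to scalars. These form a single $S$-class when $r\neq2,p$.
\item If $x$ is a field or graph-field automorphism, then it lies in the coset $Sx$, whose elements of order $r$ form a single $S$-class.
\item The graph automorphisms in $H$ have the form $\gamma s$ with $s\in S$ and $s^2=1$. Those of symplectic type have $s=1$, $s=[-I_2,I_4]$ ($q$ odd), or $s$ of type $a_2$ ($q$ even).
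\end{itemize}
The centraliser orders now give $|x^{G_0}\cap H|<2q^a$ and $|x^{G_0}|>\frac14q^b$, with $a$ and $b$ as in Table \ref{tab:sp6}. Thus $\fpr(x,G/H)<8q^{a-b}$ by \eqref{e:fpr}.

\begin{table}[ht]
\small
\begin{tabular}{lll}\hline
$x$ & $a$ & $b$\\ \hline
graph automorphism of symplectic type & $8$ & $14$\\
$[J_2^2,J_1^2]$, $[-I_2,I_4]$ & $10$ & $16$\\
$[J_2^3]$, $[\lambda,\lambda^{-1},I_4]$, $[\lambda I_3,\lambda^{-1}I_3]$, other graph automorphism & $12$ & $18$\\
$[J_3^2]$, $[J_4,J_1^2]$, $[\lambda I_2,\lambda^{-1}I_2,I_2]$ & $14$ & $22$\\
other element of $S$, not a transvection & $18$ & $26$\\
field or graph-field automorphism & $21(1-1/r)$ & $34(1-1/r)$\\ \hline
\end{tabular}
\medskip
\caption{Elements of prime order in a subgroup of type ${\rm Sp}_6(q)$.}\label{tab:sp6}
\end{table}

Let $\mathcal{Y}$ consist of the conjugates of the subgroups $\langle x\rangle\leqs H$ for which $x$ is an involution, a transvection, or an element in the first three rows. The fixed point ratio is less than $2q^{-4}$ on $\mathcal{Y}$, and less than $8q^{-8}$ on $\mathcal{X}\setminus\mathcal{Y}$.

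The involutions of $H$ lie in at most four cosets of $S$, and in at most two if $q$ is prime, so in at most $q$ cosets. Each coset contains fewer than $2q^{12}$ of them. A member of $\mathcal{Y}$ of odd order has order dividing $q(q^2-1)$. At most $q/2$ odd primes divide this number, and each accounts for fewer than $2q^{12}$ members of $\mathcal{Y}$ inside $H$. So $H$ contains fewer than $3q^{13}$ members of $\mathcal{Y}$, and Lemma \ref{l:count}(i) yields
\[
\mu(G,H)<3q^{13}(2q^{-4})^5+2fq^{21}(8q^{-8})^5\leqs\tfrac34+\tfrac18.\qedhere
\]
\end{proof}

\begin{prop}\label{p:45}
Theorem \ref{t:cl} holds when $n\in\{4,5\}$.
\end{prop}

\begin{proof}
Give a $G_0$-class of elements of prime order $r$ in $\Aut(G_0)$ the \emph{weight} $1/(r-1)$. In each row of Table \ref{tab:45}, the classes have total weight at most $k$ and size at least $B$. Setting $t=6\theta-1$, Theorem \ref{t:known}(iii) gives
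\begin{equation}\label{e:rows}
\mu(G,H)\leqs\sum_{\text{rows}}kB^{-t}.
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{lp{64mm}ll}\hline
$G_0$ & Elements & $k$ & $B$\\ \hline
${\rm L}_4^{\e}(q)$ & graph automorphisms of symplectic type & $2$ & $q^2(q^3-1)/2$\\
& transvections and homologies & $1+q/2$ & $2q^6/3$\\
& field and graph-field automorphisms & $8(f-1)$ & $q^{15/2}/4$\\
& all others & $q^3/2+10$ & $q^8/4$\\
${\rm PSp}_4(q)$ & transvections; $a_2$-involutions; involutions with centraliser of type ${\rm Sp}_2(q)^2$ or ${\rm Sp}_2(q^2)$; field and graph-field involutions & $5$ & $q^2(q^2-1)/2$\\
& all others & $q^2/2+f+4$ & $q^6/3$\\
${\rm L}_5^{\e}(q)$ & all & $q^4(q+1)/2+5f+11$ & $q^8/2$\\ \hline
\end{tabular}
\medskip
\caption{Classes of prime order in dimensions $4$ and $5$.}\label{tab:45}
\end{table}

The table is read from the class lists in \cite{BG}, and only the last value of $k$ for each group needs comment. The groups ${\rm SL}_4^{\e}(q)$, ${\rm Sp}_4(q)$ and ${\rm GL}_5^{\e}(q)$ have $q^3$, $q^2$ and $q^4(q-\e)$ semisimple classes respectively. Allowing weight $1/2$ for each gives the leading terms. The other terms arise as follows.
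\begin{itemize}
\item For ${\rm L}_4^{\e}(q)$ we add $2$ for semisimple involutions, $4$ for unipotent elements and $4$ for graph automorphisms.
\item For ${\rm PSp}_4(q)$ we add $2$ for semisimple involutions, $2$ for unipotent elements and $f$ for field automorphisms of odd order.
\item For ${\rm L}_5^{\e}(q)$ we add a further $1$ for the two classes of semisimple involutions, $5$ for unipotent elements, $5$ for graph automorphisms and $5f$ for field and graph-field automorphisms.
\end{itemize}

Suppose $\iota=0$, so that $t=1/2$ if $n=4$ and $t=4/5$ if $n=5$. The sum in \eqref{e:rows} is less than $0.88$ for ${\rm L}_4^{\e}(3)$. It is less than $0.57$, $0.84$ and $0.83$ for ${\rm L}_4^{\e}(4)$, ${\rm PSp}_4(4)$ and ${\rm L}_5^{\e}(2)$ respectively. From these three values of $q$ onwards, every term decreases with $q$ once $f$ is replaced by its upper bound $\log_2q$.

If $\iota>0$, then $G_0={\rm U}_4(3)$ and $t>0.43$. A semisimple subgroup of odd prime order is now a Sylow subgroup of order $5$ or $7$, so we may replace $q^3/2$ by $2$. The sum is then less than $0.26+0.18+0.50<1$.
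\end{proof}

\begin{prop}\label{p:3}
Theorem \ref{t:cl} holds when $n=3$.
\end{prop}

\begin{proof}
Put $m=\max\{3,3q/4\}$. By Theorem \ref{t:known}(i),(ii) and Lemma \ref{l:count}(i), it is enough to show that $\delta(H)<m^5$. This is clear if $|H|\leqs m^5$. Let $K=H\cap{\rm PGL}_3^{\e}(q)$, so that $|H|\leqs2f|K|$. By \cite[Tables 8.3--8.6]{BHR}, one of the following holds:
\begin{enumerate}
\item[(a)] $|K|\leqs\max\{6(q+1)^2,\,q^3,\,360\}$;
\item[(b)] $\e=+$ and $H$ has type ${\rm GL}_3^{\pm}(q^{1/2})$, so $|K|<q^4$;
\item[(c)] $G_0={\rm U}_3(5)$ and $H$ embeds in $\Aut(A_6)$ or $S_7$.
\end{enumerate}
We have $|H|\leqs m^5$ in (a) if $q\geqs5$, and in (b) if $q\geqs25$. In (c), $\delta(H)\leqs\delta(S_7)=652<741<m^5$.

Next consider (b) with $q\in\{9,16\}$. The subgroups of odd order lie in $K$, and $H$ has at most $703$ involutions if $q=9$ and at most $2647$ if $q=16$. Hence $\delta(H)<q^4/2+q^3<m^5$.

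Finally, let $q\leqs4$ and $|H|>m^5=243$. By \cite{Atlas}, $H$ embeds in one of
\[
\Aut(A_6),\quad {\rm PGL}_2(7)\times2,\quad {\rm AGL}_2(3)\times2,\quad 5^2{:}(4\times S_3),\quad (7{:}6)\times S_3.
\]
For these groups $\delta$ is $187$, $135$, $131$, $86$ and $54$ respectively.
\end{proof}

\begin{prop}\label{p:2}
Theorem \ref{t:cl} holds when $n=2$.
\end{prop}

\begin{proof}
By \cite[Tables 8.1 and 8.2]{BHR} and Section \ref{ss:sub}, $H_0$ is dihedral of order $q\pm1$ with $q$ odd, or ${\rm L}_2(q^{1/k})$ with $k\geqs3$, or one of $A_4$, $S_4$, $A_5$ with $f\leqs2$. Thus either $|H|\leqs240$, or $|H_0|\leqs q+1$ and $|H|\leqs(2,q-1)f(q+1)$.

If $|H|\leqs243$, apply Theorem \ref{t:known}(i) and Lemma \ref{l:count}(i). Otherwise $q\geqs64$ and $|H_0|\leqs q+1$. For $x$ of prime order we have $|x^{G_0}|\geqs q^{1/2}(q+1)/2$ and $|x^{G_0}\cap H|\leqs|H_0|$, so $\fpr(x,G/H)\leqs2q^{-1/2}$. Therefore $\mu(G,H)\leqs64f(q+1)q^{-5/2}<1$.
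\end{proof}

Together, these four propositions prove Theorem \ref{t:cl}.

\section{Exceptional group preliminaries}\label{s:exprel}

From now on $G_0$ is exceptional, where $G_2(2)'$ and ${}^2G_2(3)'$ count as classical groups. Our goal is the following.

\begin{thm}\label{t:ex}
Every $6$-tuple of core-free maximal subgroups of $G$ is regular.
\end{thm}

We divide the socles into two collections:
\begin{align*}
\mathcal{E}_1&=\{{}^2B_2(q),\,{}^2G_2(q),\,{}^2F_4(q)',\,G_2(q),\,{}^3D_4(q)\},\\
\mathcal{E}_2&=\{F_4(q),\,E_6(q),\,{}^2E_6(q),\,E_7(q),\,E_8(q)\}.
\end{align*}
In the next two statements $H$ is a core-free maximal subgroup of $G$.

\begin{thm}[{\cite[Theorems 1 and 2]{LLS}}]\label{t:lls}
Let $x\in G$ have prime order.
\begin{enumerate}
\item[(i)] If $G_0\in\mathcal{E}_1$, then $\fpr(x,G/H)\leqs1/m$. Here $m$ is $7$, $52/7$, $13$ for $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$ respectively, and is given in Table \ref{tab:ex} otherwise.
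\item[(ii)] If $G=E_6(2)$, $H$ is not parabolic and $x$ is a root element, then $\fpr(x,G/H)\leqs1/32$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small
\begin{tabular}{llll}\hline
$G_0$ & $m$ & $h$ & $m^5/h\geqs$\\ \hline
${}^2B_2(q)$ & $q$ & $q^3$ & $q^2$\\
${}^2G_2(q)$ & $q^2-q+1$ & $q^4$ & $q^5$\\
${}^2F_4(q)'$ & $q^4$ & $q^{16}$ & $q^4$\\
$G_2(q)$, $q\geqs5$ & $q^2-q+1$ & $q^6(q^2-1)(q-1)$ & $q-4$\\
${}^3D_4(q)$, $q\geqs3$ & $q^4-q^2+1$ & $q^{12}(q^6-1)(q-1)$ & $q-1$\\ \hline
\end{tabular}
\medskip
\caption{Bounds for the groups in $\mathcal{E}_1$.}\label{tab:ex}
\end{table}

In Table \ref{tab:ex}, $h$ bounds the order of every proper subgroup of $G_0$. This follows from the minimal degrees listed in \cite[Table 4]{GMPS}.

\begin{thm}[\cite{BLS}]\label{t:bls}
Suppose $G_0\in\mathcal{E}_2$, and exclude the case where $G=E_6(2)$ and $H$ is a parabolic subgroup of type $P_1$ or $P_6$. Then $\sum_x\fpr(x,G/H)^6<1$, where $x$ runs over the elements of prime order in $G$. In particular, $\mu(G,H)<1$.
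\end{thm}

\begin{rem}
Theorems 3 and 4 of \cite{BLS} are phrased as bounds on $b(G,H)$, and Theorem \ref{t:bls} is the inequality by which they are proved for these socles. The sum with exponent $c$ is denoted there by $\widehat{Q}(G,c)$, and it decreases as $c$ grows. It is shown to be less than $1$ for some $c\leqs6$ in \cite[Section 3]{BLS} when $H$ is parabolic, and in \cite[Section 4]{BLS} otherwise. Several of these estimates are sharpened in \cite{B18}.
\end{rem}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

\subsection{Groups with socle in $\mathcal{E}_1$}

\begin{prop}\label{p:e1}
If $G_0\in\mathcal{E}_1$, then $\mu(G,H)<1$ for every core-free maximal subgroup $H$.
\end{prop}

\begin{proof}
The group ${\rm Out}(G_0)$ is cyclic, of order $f$, $2f$ or $3f$. Let $s$ be the number of primes dividing its order. For each prime $r$, a single coset of $H_0$ contains a generator of every subgroup of $H$ of order $r$ that is not in $H_0$. Hence $\delta(H)<(1+s)|H_0|$. In each row of Table \ref{tab:ex} the last entry is at least $1+s$, so Lemma \ref{l:count}(i) applies. Three socles remain, for which we use the data in \cite{Atlas}.

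If $G_0=G_2(3)$, then $|H_0|\leqs12096$ and at most $2808$ members of $\mathcal{X}$ lie outside $G_0$. So
\[
\mu(G,H)\leqs12096/7^5+2808/7^6<0.75.
\]
For $G_0={}^3D_4(2)$, the same argument gives $\mu(G,H)\leqs258048/13^5+995904/13^6<0.91$.

Let $G_0=G_2(4)$. There are at most $4095+65520+20800$ involutions in $G$, and the class 3A accounts for $2080$ subgroups. Together they contribute at most $92495\,(7/52)^6<0.56$. Every other member $\langle x\rangle$ of $\mathcal{X}$ has odd order, lies in $G_0$ and satisfies $|C_{G_0}(x)|\leqs300$. To bound their contribution we may replace $G/H$ by $G_0/M$, where $M\geqs H_0$ is maximal in $G_0$. If $|M|\leqs12096$, the contribution is at most $6048\,(7/52)^5<0.27$. Otherwise $G_0/M$ has degree at least $416$ and rank at most $4$, and Lemma \ref{l:count}(ii),(iii) gives the bound $2|G_0|\cdot1200^2/416^6<0.15$.
\end{proof}

\subsection{Groups with socle in $\mathcal{E}_2$}

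By Lemma \ref{l:mean} and Theorem \ref{t:bls}, we may assume that $G=E_6(2)$ and that some component of the tuple has type $P_1$ or $P_6$. We begin with the case where they all do, using the classical chain of stabilisers $F_4>D_4>G_2$.

\begin{lem}\label{l:pure}
Every $6$-tuple of subgroups of types $P_1$ and $P_6$ in $G=E_6(2)$ is regular.
\end{lem}

\begin{proof}
We use the following standard facts (see \cite[Sections 4.8 and 4.10]{Wil}). Let $\mathbb{O}$ be the octonion algebra over $\mathbb{F}_2$, and let $J$ be the space of hermitian $3\times3$ matrices over $\mathbb{O}$ with scalar diagonal. Then $G$ is the group of linear maps of $J$ preserving the determinant, and the conjugates of $P_1$ are the stabilisers of the matrices of rank one. The stabiliser $F_4(2)$ of the identity matrix preserves the product $Y\circ Z=YZ+ZY$. It is centralised by a graph automorphism $\gamma$, which interchanges the types $P_1$ and $P_6$.

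Let $D$ be the pointwise stabiliser of the diagonal matrix units $e_1,e_2,e_3$. This is an intersection of three conjugates of $P_1$. Since $D\leqs F_4(2)$, it is centralised by $\gamma$. Hence $D$ is also an intersection of three conjugates of $P_6$, and $D\cap K=D\cap K^{\gamma}$ for every $K\leqs G$. Three of our six subgroups have the same type, so it suffices to find three matrices of rank one whose pointwise stabiliser in $D$ is trivial.

An element $g\in D$ preserves each space $\{Y:e_i\circ Y=e_j\circ Y=Y\}$ with $i<j$, so it acts on the $(i,j)$ entry by a linear map $g_{ij}$ of $\mathbb{O}$. As $g$ preserves $\circ$, we have
\[
g_{12}(a)\,g_{23}(b)=g_{13}(ab)\qquad(a,b\in\mathbb{O}).
\]
Let $v(a,b)$ be the rank one matrix $\bar{u}^{\mathsf{T}}u$, where $u=(1,a,b)$. If $g$ fixes $v(1,1)$, then each $g_{ij}$ fixes $1$, so the three maps coincide and define an automorphism of $\mathbb{O}$. Now $\mathbb{O}$ is generated by three elements $a,b,c$: in Zorn's vector-matrix model, take the three unit vectors in the upper right corner. If $g$ also fixes $v(a,b)$ and $v(c,0)$, then this automorphism is trivial and $g=1$.
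\end{proof}

For the other tuples we separate the $5081895$ root subgroups from the rest of $\mathcal{X}$.

\begin{lem}\label{l:p1}
Let $G=E_6(2)$ and let $H$ have type $P_1$ or $P_6$. A root element has fixed point ratio $10479/139503$. The root subgroups contribute less than $0.92$ to $\mu(G,H)$, and the other members of $\mathcal{X}$ contribute less than $1/2$.
\end{lem}

\begin{proof}
The two types have conjugate Levi factors, and hence the same permutation character. So take $H=P_1$. Then $G/H$ is the set of $139503$ singular vectors in the $27$-dimensional module, on which $G$ has rank $3$.

Let $W=\mathbb{F}_2^6$. As a module for the Levi subgroup ${\rm SL}(W)$, the $27$-dimensional module consists of the triples $(u,v,\beta)$ with $u,v\in W$ and $\beta$ an alternating form on $W$. The invariant cubic form is ${\rm Pf}(\beta)+\beta(u,v)$, and the singular vectors are the nonzero vectors at which its partial derivatives vanish (see \cite{Asch}). In other words, $U=\langle u,v\rangle$ lies in the radical of $\beta$, and $\beta$ has rank $4$ if $\dim U=2$ and rank at most $2$ otherwise. A form of rank $2$ over $\mathbb{F}_2$ is determined by its radical. Sorting by $\dim U$, we find that for $x\in{\rm SL}(W)$,
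\begin{equation}\label{e:fix}
\fix(x)=N(W)+3\sum_{\dim U=1}\bigl(1+N(W/U)\bigr)+6\sum_{\dim U=2}A(W/U).
\end{equation}
Here $U$ runs over subspaces of $C_W(x)$, while $N(Y)$ counts the $x$-invariant subspaces of codimension $2$ in $Y$, and $A(Y)$ counts the $x$-invariant nondegenerate alternating forms on $Y$.

If $x^2=1$, $\dim Y=k$ and $\dim C_Y(x)=c$, then $N(Y)=(2^c-1)(2^{c-1}-1)/3+2^{k-1}-2^{c-1}$. Also $A(Y)$ is a value of the permutation character of ${\rm SL}_4(2)\cong A_8$ on pairs. For example, if $x=[J_2^2,J_1^2]$ then
\[
\fix(x)=59+3(3\cdot44+12\cdot20)+6(28+18\cdot4+16\cdot8)=2543.
\]
Table \ref{tab:e6} gives the three terms of \eqref{e:fix} for each element we need, with $\Lambda_k$ an irreducible block of size $k$.

\begin{table}[ht]
\small
\begin{tabular}{llll}\hline
$|x|$ & $x$ & $\fix(x)$ & $|x^G|\leqs$\\ \hline
$2$ & $[J_2,J_1^4]$ & $171+4428+5880=10479$ & $5081895$\\
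$2$ & $[J_2^2,J_1^2]$ & $59+1116+1368=2543$ & $8.83\cdot10^{9}$\\
$2$ & $[J_2^3]$ & $35+420+168=623$ & $1.59\cdot10^{12}$\\
$3$ & $[\Lambda_2,I_4]$ & $36+405+210=651$ & $3.56\cdot10^{12}$\\
$3$ & $[\Lambda_2^2,I_2]$ & $6+54+60=120$ & $2\cdot10^{16}$\\
$3$ & $[\Lambda_2^3]$ & $21+0+0=21$ & $2\cdot10^{16}$\\
$5$ & $[\Lambda_4,I_2]$ & $1+9+18=28$ & \\
$7$ & $[\Lambda_3,I_3]$ & $7+42+0=49$ & \\
$31$ & $[\Lambda_5,I_1]$ & $0+3+0=3$ & \\ \hline
\end{tabular}
\medskip
\caption{Fixed points of $E_6(2)$ on singular vectors.}\label{tab:e6}
\end{table}

The classes of prime order in $G$ and their sizes are given in \cite[Table 22.2.3]{LSei} and \cite[Table 9]{BLS}. The first three rows represent the involution classes $A_1$, $A_1^2$ and $A_1^3$. There are three classes of elements of order $3$, each of size less than $2\cdot10^{16}$, and one class of order $5$, so all of these appear as well. The element $[\Lambda_2,I_4]$ lies in a fundamental ${\rm SL}_2(2)$, so its centraliser contains $3\times{\rm SL}_6(2)$, which gives the smaller bound in that row.

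Since $|H|=2^{36}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$, Sylow's theorem shows that the subgroups of a given prime order $r\geqs7$ with a fixed point are all conjugate. An element of order $17$ has centraliser of order $51$, so it fixes at most $12$ points by Lemma \ref{l:count}(ii). Thus every subgroup of prime order at least $5$ fixes at most $49$ points. As $|G|<2.15\cdot10^{23}$, Lemma \ref{l:count}(iii) bounds their contribution by $3|G|\cdot49^4/(4\cdot139503^6)<0.127$.

The first row of the table contributes less than $0.92$. The next three rows contribute less than $0.325$, $0.013$ and $0.019$, and the two after that contribute less than $0.009$ together. Finally, $0.325+0.013+0.019+0.009+0.127<1/2$.
\end{proof}

\begin{lem}\label{l:root}
If $H$ is a maximal subgroup of $G=E_6(2)$, not of type $P_1$ or $P_6$, and $x$ is a root element, then $\fpr(x,G/H)\leqs1/32$.
\end{lem}

\begin{proof}
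By Theorem \ref{t:lls}(ii) we may assume that $H$ is a standard parabolic subgroup. Identify $x^G$ with $G/P_2$. By the Bruhat decomposition, the orbits of the Borel subgroup on $x^G$ are represented by the elements $x_{\alpha}(1)$, one for each root $\alpha$. The orbit has length $2^{11-i}$ if $\alpha$ has height $i>0$, and $2^{10+i}$ if $\alpha$ has height $-i$. It lies in $H$ exactly when $\alpha$ is positive or is a root of the Levi factor.

The positive roots give $11047$ elements. The negative roots of the Levi factors $A_5$, $A_4A_1$ and $A_2^2A_1$ give $114\cdot2^{10}$, $54\cdot2^{10}$ and $18\cdot2^{10}$ elements respectively. So $|x^G\cap H|\leqs127783<|x^G|/32$.
\end{proof}

\begin{prop}\label{p:e6}
Theorem \ref{t:ex} holds for $G=E_6(2)$.
\end{prop}

\begin{proof}
Suppose exactly $j$ of the subgroups $H_1,\dots,H_6$ have type $P_1$ or $P_6$. We have dealt with $j=0$ and $j=6$, so let $1\leqs j\leqs5$. We verify \eqref{e:union}.

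Since $1/32<0.42\cdot10479/139503$, Lemmas \ref{l:p1} and \ref{l:root} show that the root subgroups add less than $0.92\cdot0.42^{6-j}$ to the sum. Let $\mathcal{Y}$ be the rest of $\mathcal{X}$. By H\"older's inequality, Lemma \ref{l:p1} and Theorem \ref{t:bls},
\[
\sum_{X\in\mathcal{Y}}\prod_{i=1}^6\fpr(X,G/H_i)\leqs\prod_{i=1}^6\Bigl(\sum_{X\in\mathcal{Y}}\fpr(X,G/H_i)^6\Bigr)^{1/6}<2^{-j/6}.
\]
The function $0.92\cdot0.42^{6-j}+2^{-j/6}$ is convex in $j$. It is less than $0.91$ at $j=1$ and less than $0.95$ at $j=5$, so \eqref{e:union} holds.
\end{proof}

Theorem \ref{t:ex} now follows from Lemma \ref{l:mean}, Theorem \ref{t:bls} and Propositions \ref{p:e1} and \ref{p:e6}.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $G_0$ is alternating, then $R_{\rm ns}(G)\leqs6$ by \cite[Theorem 1 and Remark 2]{AB}. If $G_0$ is sporadic, then \cite[Theorem 2(i) and Remark 3(b)]{AB} show that every $7$-tuple is regular, and that the non-regular $6$-tuples are exactly those consisting of six conjugates of ${\rm M}_{23}$ in ${\rm M}_{24}$. In all other cases $G_0$ is of Lie type. Every $6$-tuple of non-standard subgroups is then regular, by Lemma \ref{l:mean} and Theorem \ref{t:cl} if $G_0$ is classical, and by Theorem \ref{t:ex} if $G_0$ is exceptional.
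\end{proof}

\end{document}
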